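\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\bE}{\mathbb{E}}
\newcommand*{\bP}{\mathbb{P}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Po}{Po}

\title{A short proof of the reconstruction threshold\\ for shredded random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balister, Kronenberg, Scott and Tamitegama proved that an $n\times n$ matrix of independent
Bernoulli$(p)$ entries becomes recoverable from its unordered rows and its unordered columns at
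$p=\frac1{2n}(\log n+\log\log n+O(1))$, and found the limiting probability of recovery in this
window. We give a short proof of their theorem. If recovery is impossible, then the bipartite
graph of the matrix has an automorphism of prime order whose moved vertices induce at most two
components, neither a single vertex. A union bound over these automorphisms handles sparse and
dense matrices at once.
\end{abstract}

\section{Introduction}

Call an $n\times n$ binary matrix $M$ \emph{reconstructible} if no other matrix has both the same
multiset of rows and the same multiset of columns. We are interested in how likely this is when
the entries of $M$ are independent and each equals $1$ with probability $p=p(n)$. By the symmetry
between $0$ and~$1$, we take $0<p\le\frac12$ throughout. The problem is due to Atamanchuk, Devroye
and Vicenzo~\cite{ADV}, who proved that the probability tends to~$1$ if
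$p\ge(2+\eps)\frac1n\log n$.

A $1$ in $M$ is \emph{isolated} if its row and its column contain no other~$1$. Write $X$ for the
number of $1$s and $Y$ for the number of isolated~$1$s. If $Y\ge2$ then $M$ is not reconstructible:
exchanging the rows of two isolated $1$s changes the matrix, and has the same effect as exchanging
their columns. Balister, Kronenberg, Scott and Tamitegama~\cite{BKST} showed that this obstruction
determines the threshold. Our aim is to give a simpler proof of their theorem.

\begin{theorem}[\cite{BKST}]\label{thm:main}
Define $c_n$ by $p=\frac1{2n}(\log n+\log\log n+c_n)$.
\begin{itemize}
\item[(a)] If $c_n\to\infty$, then $\bP(M\text{ is reconstructible})\to1$.
\item[(b)] If $c_n\to-\infty$, then $\bP(M\text{ is reconstructible}\mid X\ge2)\to0$.
\item[(c)] If $c_n\to c\in\mathbb R$, then $\bP(M\text{ is reconstructible})\to(1+\mu)e^{-\mu}\in(0,1)$,
 where $\mu=\frac12e^{-c}$.
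\end{itemize}
\end{theorem}

The distribution of $Y$ is found by a routine moment calculation, so the difficulty lies in
excluding all other obstructions. Put $q=1-p$ and $\lambda=npq$. We prove the following.

\begin{proposition}\label{prop:main}
Fix $\eps>0$. If $\lambda\ge(\frac13+\eps)\log n$, then
\[
 \bP(M\text{ is not reconstructible and }Y\le1)\to0.
\]
\end{proposition}

The proof has two steps. View $M$ as a bipartite graph~$G$, with an edge for each~$1$. A second
matrix with the same rows and columns gives an automorphism of~$G$. We cannot simply rule out all
automorphisms, since near the threshold $G$ has many harmless ones, such as those permuting the
zero rows. The first step, which is deterministic, removes these and leaves an automorphism of
prime order whose $s$ moved vertices span at least $s-2$ edges.

The second step is a union bound. There are at most $(2en)^s$ ways to choose such an automorphism
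together with these edges, and the edges are present with probability at most~$p^{s-2}$. This
leaves only a factor $O(np)$ for each moved vertex, while the requirement that the rest of $G$ be
symmetric costs a factor $e^{-\Omega(np)}$ for each moved vertex.

\subsection{Discussion and related results}

\textbf{The earlier proof.}
The argument of~\cite{BKST} (we refer to the arXiv version) finds the position of each row and
column. Adapting a method of Johnston, Kronenberg, Roberts and Scott~\cite{JKRS}, it first
identifies the vertices of large degree by iterated degree statistics. This requires an
anticoncentration inequality for random multisets, several lemmas on the local structure of~$G$,
and different arguments for small and large~$p$. A second phase then places the remaining vertices.
None of these ingredients is needed here. That proof does give more, namely an $O(n^2)$ time
reconstruction algorithm, which ours does not. We retain from~\cite{BKST} the bipartite viewpoint,
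the obstruction $Y\ge2$ and the moment calculation for~$Y$.

\textbf{Symmetries of random graphs.}
Summing over permutations is the classical way to show that random graphs are asymmetric; see
Erd\H{o}s and R\'enyi~\cite{ER} and Wright~\cite{Wright}. In the present problem, competing
reconstructions were already described by pairs of permutations in~\cite{ADV}, and to our
knowledge the bound $(2+\eps)\frac1n\log n$ obtained there also comes from such a sum. Passing to
a power of prime order is a standard device, and components induced by the moved vertices appear
in work of Brick, Gao and Southwell~\cite{BGS} on random graphs with given degrees. Below the
connectivity threshold, Linial and Mosheiff~\cite{LM} described the automorphisms of $G(n,p)$ for
$np\to\infty$, using degree statistics. Our contribution is the reduction in
Lemma~\ref{lem:reduce}, together with the observation that it makes a direct union bound work
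through the whole critical window.

\subsection{Organisation}

Section~\ref{sec:prelim} deals with isolated $1$s. The deterministic reduction is in
Section~\ref{sec:reduce}. In Section~\ref{sec:count} we carry out the union bound, proving
Proposition~\ref{prop:main}, and deduce Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Apart from the inequalities of Markov and Chebyshev, the only result we quote is the method of
moments for the Poisson distribution (the one-variable case of \cite[Theorem~1.23]{Bol}).
Write $(x)_r=x(x-1)\dotsb(x-r+1)$.

\begin{lemma}\label{lem:poisson}
Let $Z_n$ be non-negative integer-valued random variables and let $\mu>0$. If
$\bE[(Z_n)_r]\to\mu^r$ for each fixed $r\ge1$, then $Z_n$ converges in distribution to $\Po(\mu)$.
\end{lemma}

The next lemma is essentially in~\cite{BKST}. We include a proof, with a little extra care so that
the conditioning in~(b) is valid however small $p$ is.

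\begin{lemma}\label{lem:isolated}
Let $c_n$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] If $c_n\to\infty$, then $\bP(Y=0)\to1$.
\item[(b)] If $c_n\to-\infty$, then $\bP(Y\ge2\mid X\ge2)\to1$.
\item[(c)] If $c_n\to c\in\mathbb R$, then $Y$ converges in distribution to $\Po(\frac12e^{-c})$.
\end{itemize}
\end{lemma}
\begin{proof}
Isolated $1$s occupy different rows and different columns, so
\[
 \bE[(Y)_r]=\big((n)_r\big)^2p^rq^{2nr-r^2-r}.
\]
Let $m=n^2pe^{-2np}=\frac{np}{\log n}e^{-c_n}$. In case~(a), for large $n$ we have
$\bE[Y]\le em\le e(1+c_n)e^{-c_n}\to0$, and Markov's inequality applies. In cases (b) and~(c) we have
$np=O(\log n)$, and hence $\bE[(Y)_r]\sim m^r$ for each fixed~$r$. In case~(c), $m\to\frac12e^{-c}$ and
Lemma~\ref{lem:poisson} applies.

For~(b), by passing to subsequences we may treat two ranges separately. Suppose first that
$p\ge n^{-7/4}$. Then $m\ge n^{1/20}$ if $np\le\frac1{10}\log n$, and $m\ge\frac1{10}e^{-c_n}$
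otherwise. So $\bE[Y]\sim m\to\infty$ and $\Var[Y]=o(m^2)$. Chebyshev's inequality gives
$\bP(Y\ge2)\to1$, which suffices as $X\ge Y$.

Now suppose that $p<n^{-7/4}$. If $X\ne Y$ then two $1$s share a row or a column, which has
probability at most $n^3p^2$. Asking for a $1$ in each of two disjoint sets of
$\lfloor n^2/2\rfloor$ entries shows that
\[
 \bP(X\ge2)\ge\big(1-e^{-p\lfloor n^2/2\rfloor}\big)^2=\Omega\big(\min\{1,n^4p^2\}\big).
\]
Hence $\bP(X\ne Y\mid X\ge2)=O(n^3p^2+1/n)\to0$.
\end{proof}

\section{Reducing to an automorphism of prime order}\label{sec:reduce}

Let $\cI$ and $\cJ$ be disjoint sets indexing the rows and the columns of~$M$. Let $G$ be the
bipartite graph on $\cI\cup\cJ$ whose edges are the pairs $ij$ with $M_{i,j}=1$, so that isolated
$1$s correspond to isolated edges. \emph{All permutations of $\cI\cup\cJ$ considered below,
including automorphisms of~$G$, map $\cI$ to $\cI$ and $\cJ$ to~$\cJ$.} The \emph{support} of a
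permutation is the set of vertices it moves. Two vertices in the same class are \emph{twins} if
they have the same neighbourhood; in particular every vertex is its own twin. A transposition of
twins is an automorphism of~$G$.

\begin{lemma}\label{lem:reduce}
If $M$ is not reconstructible, then $G$ has an automorphism of prime order whose support induces a
subgraph with at most two components and no isolated vertices.
\end{lemma}
\begin{proof}
Let $M'\ne M$ have the same multisets of rows and columns as~$M$. There are permutations $\sigma$
of $\cI$ and $\tau$ of $\cJ$ with $M'_{i,j}=M_{\sigma(i),j}$ and $M'_{i,\tau(j)}=M_{i,j}$ for all
$i,j$. Then $M_{\sigma(i),\tau(j)}=M_{i,j}$, so $\sigma$ and $\tau$ together form an automorphism $g$
of~$G$. Since $M'\ne M$, it maps some vertex to a non-twin.

If a cycle of the permutation $g$ contains distinct twins $u$ and~$v$, replace $g$ by
$(u\,v)\circ g$. This splits the cycle in two, and replaces the image of each vertex by a twin of
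that image, so some vertex is still mapped to a non-twin. After finitely many such steps, $g$ is a
non-identity automorphism with no two distinct twins in the same cycle. This remains true when we
replace $g$ by a power of prime order, as we now do. Every moved vertex $v$ then has a moved
neighbour, for otherwise $N(g(v))=g(N(v))=N(v)$.

Let $K$ be the vertex set of a component of the subgraph induced by the support of~$g$. Then
$|K|\ge2$, the set $g(K)$ is also such a component, and every vertex outside one of these
components but adjacent to it is fixed by~$g$. If $g(K)=K$, let $h$ agree with $g$ on~$K$.
Otherwise let $h$ agree with $g$ on $K$ and with $g^{-1}$ on $g(K)$. In both cases let $h$ fix all
other vertices. On each edge of~$G$, the permutation $h$ agrees with $g$, with $g^{-1}$ or with the
identity, so it is an automorphism. Its support is $K\cup g(K)$, and its order is either that of
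$g$ or~$2$.
\end{proof}

\section{Counting automorphisms}\label{sec:count}

We refer to the pairs in $\cI\times\cJ$ as \emph{cells}. A permutation of the vertices also
permutes the cells, and it moves exactly those cells that meet its support. Set
\[
 f(s)=s-\frac{s^2}{4n}.
\]

\begin{lemma}\label{lem:prob}
Let $g$ be a permutation of prime order that moves $s$ vertices, and let $F$ be a $g$-invariant
set of moved cells. Then
\[
 \bP\big(g\text{ is an automorphism of }G\text{ and }F\subseteq E(G)\big)
 \le(2p)^{|F|}e^{-\lambda f(s)}.
\]
\end{lemma}
\begin{proof}
Say $g$ has order $\ell$ and moves $a$ rows and $b$ columns. It moves $n(a+b)-ab\ge nf(s)$ cells,
and as $\ell$ is prime these fall into orbits of size exactly~$\ell$. For $g$ to be an automorphism,
$M$ must be constant on each orbit. For a given orbit this has probability
\[
 p^\ell+q^\ell\le(p^2+q^2)^{\ell/2}=(1-2pq)^{\ell/2}\le e^{-pq\ell}.
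\]
An orbit contained in $F$ must consist of $1$s, which has probability
$p^\ell\le(2p)^\ell e^{-pq\ell}$. Distinct orbits are independent, so we can multiply these bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We assume that $n$ is large, and use $pq\le\frac14$ and $1\le np\le2\lambda$ without comment.
Suppose that $M$ is not reconstructible and $Y\le1$, and let $g$ be the automorphism given by
Lemma~\ref{lem:reduce}. Denote its order by~$\ell$ and its support by~$S$. Then $s=|S|=\ell t$,
where $t$ is the number of non-trivial cycles of~$g$. The graph $G[S]$ contains an edge, so $g$
moves both rows and columns, and $t\ge2$. Hence either $s=4$ or $6\le s\le2n$. We bound the
probability of each possibility.

\emph{Case 1: $s=4$.} Here $g=(i\,i')(j\,j')$, where $ij$ and $i'j'$ are edges. As $Y\le1$, some
further edge meets~$S$. Its orbit, together with $ij$ and $i'j'$, is a $g$-invariant set $F$ of four
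moved cells, all of them edges. There are at most $n^4\cdot4n$ choices for $(g,F)$, and
$\lambda f(4)\ge4\lambda-1$. By Lemma~\ref{lem:prob}, this case has probability at most
\begin{equation}\label{eq:four}
 4n^5(2p)^4e^{-4\lambda+1}=O\big(n\lambda^4e^{-4\lambda}\big).
\end{equation}

\emph{Case 2: $6\le s\le2n$.} Since $G[S]$ has at most two components, it has at least $s-2$ edges,
and these fall into orbits of size~$\ell$. Let $F$ be a union of $k=\lceil(s-2)/\ell\rceil\le t$ of
these orbits, so that $|F|\ge s-2$.

Given $\ell$ and~$t$, there are at most $(2n)^s/(\ell^t\,t!)$ choices for~$g$. The cells with both
ends in $S$ form at most $s^2/\ell=\ell t^2$ orbits, so there are then at most
$\binom{\ell t^2}{k}\le\binom{\ell t^2}{t}$ choices for~$F$. As $2t\le s$, the number of pairs
$(g,F)$ is at most
\[
 \frac{(2n)^s}{\ell^t\,t!}\cdot\frac{(\ell t^2)^t}{t!}
 =(2n)^s\Big(\frac{t^t}{t!}\Big)^2\le(2en)^s.
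\]
Given~$s$, there are at most $s\le2^s$ choices for~$\ell$. Since $2p\le1$, Lemma~\ref{lem:prob} shows
that this value of $s$ occurs with probability at most
\[
 (4en)^s(2p)^{s-2}e^{-\lambda f(s)}\le n^2(16e\lambda)^se^{-\lambda f(s)}.
\]
Now $\lambda f(6)\ge6\lambda-3$, and for $6\le s\le2n$ we have
\[
 f(s)-f(6)=(s-6)\Big(1-\frac{s+6}{4n}\Big)\ge\frac{s-6}{4}.
\]
Summing over~$s$, and noting that $\lambda e^{-\lambda/4}\to0$, we find that this case has
probability at most
\begin{equation}\label{eq:six}
 n^2(16e\lambda)^6e^{-6\lambda+3}\sum_{r\ge0}\big(16e\lambda e^{-\lambda/4}\big)^r
 =O\big(n^2\lambda^6e^{-6\lambda}\big).
\end{equation}
The hypothesis on $\lambda$ gives $n\lambda^3e^{-3\lambda}\to0$, so both \eqref{eq:four} and
\eqref{eq:six} tend to~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $M$ is not reconstructible when $Y\ge2$. Thus (b) follows from
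Lemma~\ref{lem:isolated}(b). In cases (a) and~(c) we have $np\ge\frac12\log n$ for large~$n$. If
$p\le\frac15$ this gives $\lambda\ge\frac25\log n$, and otherwise $\lambda\ge n/10$. So
Proposition~\ref{prop:main} applies, and
\[
 \bP(M\text{ is reconstructible})=\bP(Y\le1)-o(1).
\]
By Lemma~\ref{lem:isolated}, the right-hand side tends to $1$ in case~(a) and to
$(1+\mu)e^{-\mu}$ in case~(c).
\end{proof}

\section{Conclusion}

The threshold for reconstructibility follows from one deterministic lemma and a first moment
bound. The constant $\frac13$ in Proposition~\ref{prop:main} comes from the term $s=6$. This term
includes the exchange of two components that are paths on three vertices, which is the next
obstruction pointed out in~\cite{BKST}.

Our argument relies on the rows and columns being known exactly, as this is what turns a competing
matrix into an automorphism. In the versions with missing or corrupted data proposed
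in~\cite{BKST}, one would have to count approximate automorphisms instead. These are not closed
under taking powers, and it would be interesting to find a substitute for Lemma~\ref{lem:reduce}
in that setting.

\end{document}
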